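\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1in]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\tf{\mathfrak t}
\newcommand\af{\mathfrak a}
\newcommand\K{\mathbb K}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\ZA{\mathcal Z}
\newcommand\quo{/\!/}
\newcommand\wl{\widehat\lambda}
\newcommand\wt{\widehat t}
\newcommand\we{\widehat e}
\newcommand\ord{\operatorname{ord}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\title{Lifting central invariants via quantum action variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Consider a Hamiltonian action of a connected reductive group $G$ on an
affine symplectic variety $X$ in characteristic $0$, quantized by an
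invariant differential star-product. We give a short proof of Losev's
theorem that the center of $\K[X][[\hbar]]^G$ is a trivial deformation
of the Poisson center of $\K[X]^G$. The proof needs neither a slice
theorem nor a classification of star-products. We also show that
compatibility with the center of the enveloping algebra holds, in
general, only after a shift.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main
theorem of \cite{L1}, which compares the centers of the classical and
the quantum algebras of invariants of a Hamiltonian action. The ground
field $\K$ is algebraically closed and has characteristic $0$.

Throughout, a connected reductive group $G$ acts on a smooth irreducible
affine symplectic variety $X$ with moment map $\mu:X\to\g^*$. We fix a
$G$-invariant differential star-product on $X$, for instance a Fedosov
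one, and a quantum comoment map
$\Phi:U^\wedge_\hbar(\g)\to\K[X][[\hbar]]$. The definitions are recalled
in Sections \ref{S_ham} and \ref{S_star}. Write $Z$ for the Poisson
center of $\K[X]^G$, $Z_\hbar$ for the center of $\K[X][[\hbar]]^G$, and
$\ZA(U^\wedge_\hbar(\g))$ for the center of $U^\wedge_\hbar(\g)$. By an
{\it identification} and a {\it lifting} we mean, respectively,
isomorphisms of $\K[[\hbar]]$-algebras
$$\varphi:S(\g)^\g[[\hbar]]\to\ZA(U^\wedge_\hbar(\g)),\qquad
\iota:Z[[\hbar]]\to Z_\hbar$$
that are the identity modulo $\hbar$.

\begin{Thm}\label{main}\leavevmode
\begin{enumerate}
\item There exists a lifting $\iota$. For every identification
$\varphi$ it fits into a commutative diagram
$$\begin{CD}
S(\g)^\g[[\hbar]] @>{\mu^*_\hbar}>> Z[[\hbar]] @>{\hbar=0}>> Z\\
@V{\varphi}VV @V{\iota}VV @|\\
\ZA(U^\wedge_\hbar(\g)) @>{\Phi}>> Z_\hbar @>{\hbar=0}>> Z,
\end{CD}$$
where $\mu^*_\hbar$ is a homomorphism of $\K[[\hbar]]$-algebras
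congruent to $\mu^*$ modulo $\hbar$.
\item If $\mu^*$ is injective on $S(\g)^\g$ and $\varphi$ is the
Harish-Chandra isomorphism, then $\iota$ can be chosen so that
$\mu^*_\hbar=\mu^*$.
\item One can achieve $\mu^*_\hbar=\mu^*$ for every $\varphi$, with
$\iota$ depending on $\varphi$, if and only if for every derivation $d$
of $S(\g)^\g$ there is a derivation $\widetilde d$ of $Z$ with
$\widetilde d\mu^*=\mu^*d$.
\end{enumerate}
\end{Thm}

Assertion 1, whose substance is the existence of $\iota$, is
\cite[Theorem 1.1]{L1} with one necessary clarification. The upper
horizontal arrow of the square carries no label there. {\it If this
arrow is taken to be the $\K[[\hbar]]$-linear extension of $\mu^*$, then
the statement is false.} For $\mathrm{SL}_2$ acting on $T^*\K^2$ it
fails for some identifications, and for $\mathrm{SL}_3$ acting on
$T^*\K^3$ it fails for all of them (Section \ref{S_ex}). Assertion 3
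determines exactly when the statement holds in that reading. For the
Harish-Chandra isomorphism, our $\mu^*_\hbar$ is always obtained from
$\mu^*$ by a constant shift in a Cartan subalgebra, see \eqref{shift}.

We now compare the argument with earlier work. The only previous proof
we know of is the one in \cite{L1}. It rests on the structure theory of
Hamiltonian varieties from \cite{L2,L3}, the symplectic slice theorem,
Fedosov's equivalence theorem on formal neighborhoods of orbits, and an
existence theorem for quantum hamiltonians. None of these is used here.
We do keep Losev's outline: first lift on an open set by successive
approximation, then exclude poles along divisors. In \cite{L1} the
second step is Proposition 4.3, according to which integrality over the
center of the enveloping algebra prevents poles. Example \ref{sl2} shows
that integrality is not enough, so the lift has to be chosen with care.

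Our choice is as follows. Regard the semisimple part of $\mu$ as an
algebraic function on $X$ with values in a Cartan subalgebra. The
Harish-Chandra isomorphism provides a quantum version $\wl$ of this
function. We show that commutators with the coordinates of $\wl$ are
diagonalizable with constant eigenvalues, and that this property does
prevent poles. Near any divisor, the unramified coordinates of $\wl$ and
the Casimir element then suffice to lift all of $Z$.

The classical counterpart of this diagonalizability is the periodicity
of collective flows, due to Guillemin and Sternberg \cite{GS} for compact
groups and to Knop \cite{Kn2} for cotangent bundles. The space $\af$
below is a version of the Cartan space of \cite{Kn2,L2}, and Lemma
\ref{coord} is a codimension one relative of \cite[Theorem 1.2.5]{L2}.
Quantum action variables are familiar in semiclassical analysis, see,
e.g., \cite{Ka}. The shift is analogous to the $\rho$-shift in Knop's
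Harish-Chandra homomorphism \cite{Kn1}, the forerunner of Losev's theorem
for differential operators. Our main tool from representation theory is
Kostant's theorem on tensor products \cite{Ko2,BG}, whose short proof is
recalled.

The paper is organized as follows. In Section \ref{S_ham} we show that
$Z$ is algebraic over $\mu^*(S(\g)^\g)$. Section \ref{S_star} contains
two lemmas on star-products. Theorem \ref{main} is proved in Section
\ref{S_proof}. Section \ref{S_ex} treats the two examples and
homogeneous star-products.

\section{Hamiltonian actions}\label{S_ham}

To say that the action is Hamiltonian means that $G$ preserves the
symplectic form and that we are given a $G$-equivariant linear map
$\g\to\K[X]$, $\xi\mapsto H_\xi$, such that $\{H_\xi,\cdot\}$ is the
velocity field $\xi_*$. This map extends to a homomorphism
$\mu^*:S(\g)\to\K[X]$, which defines $\mu$. Let $\pi:X\to X\quo G$ be the
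quotient map and $\psi:X\to\g^*\quo G$ the map induced by $\mu$.

Fix an algebraic closure $F$ of $\K(X)$, and let $L\subset F$ be the
field of elements algebraic over $\mu^*(S(\g)^\g)$. Vector fields and
the Poisson bracket extend uniquely to $F$. Since $F^\g$ is the Poisson
centralizer of the functions $H_\xi$, we have
\begin{equation}\label{comm}
L\subset F^\g,\qquad \{L,F^\g\}=0.
\end{equation}

The next statement also follows from \cite{L2}; compare \cite{KL} for
compact groups.

\begin{Prop}\label{alg}
$Z\subset L$.
\end{Prop}
\begin{proof}
Let $z\in Z$, and let $x\in X$ have a closed orbit. The stabilizer $G_x$
is reductive by Matsushima's criterion. Put $N_x=T_xX/\g_*x$. The ideal
of $Gx$ surjects onto the space of sections of the conormal bundle.
Taking $G$-invariants, we see that each element of $(N_x^*)^{G_x}$ has
the form $d_xf$ with $f\in\K[X]^G$. So the image of the vector field
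$\{z,\cdot\}$ in $N_x$ is $G_x$-fixed and is annihilated by
$(N_x^*)^{G_x}$. Hence this image is zero. This means that
$d_xz=d_xH_\xi$ for some $\xi\in\g$, so $d_xz$ vanishes on
$\ker d_x\mu$.

Choose a minimal closed $G$-stable subset $Y\subset X$ with
$\pi(Y)=X\quo G$. Since $\pi$ sends closed $G$-stable sets to closed
sets, $Y$ is irreducible. The orbits of nonmaximal dimension in $Y$ form
a proper closed subset $Y'$. By minimality,
$Y^0=Y\setminus\pi^{-1}(\pi(Y'))$ is a nonempty open subset of $Y$. The
boundary of an orbit in $Y^0$ lies both in $Y'$ and in the same fiber of
$\pi$ as the orbit, so it is empty.

By the first paragraph, $z$ takes finitely many values on each fiber of
$\mu|_{Y^0}$. Each fiber of $\g^*\to\g^*\quo G$ consists of finitely many
orbits \cite{Ko1} and $z$ is invariant, so the same is true for the
fibers of $\psi|_{Y^0}$. Therefore $z|_{Y^0}$ is algebraic over
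$\mu^*(S(\g)^\g)|_{Y^0}$. It remains to note that the restriction map
$\K[X]^G\to\K[Y^0]$ is injective.
\end{proof}

\section{Star-products}\label{S_star}

A {\it differential star-product} is an associative
$\K[[\hbar]]$-bilinear product on $\K[X][[\hbar]]$ with unit $1$, given
on $\K[X]$ by $f*g=\sum_{i\geqslant0}\hbar^iB_i(f,g)$, where the $B_i$
are bidifferential operators, $B_0(f,g)=fg$ and
$B_1(f,g)-B_1(g,f)=\{f,g\}$. Fedosov's star-products \cite{F} are of this
kind. The action is {\it quantized} if $*$ is $G$-invariant and we are
given a $G$-equivariant linear map
$\xi\mapsto\widehat H_\xi\in H_\xi+\hbar\K[X][[\hbar]]$ with
$[\widehat H_\xi,f]=\hbar\,\xi_*f$.

Let $U_\hbar(\g)$ be the $\K[\hbar]$-algebra generated by $\g$ with
relations $\xi\eta-\eta\xi=\hbar[\xi,\eta]$, and let
$U^\wedge_\hbar(\g)$ be its $\hbar$-adic completion. The homomorphism
$\Phi$ is defined by $\xi\mapsto\widehat H_\xi$.

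Polydifferential operators on $X$ extend uniquely to $F$, and identities
between them persist. So $*$ extends to $F[[\hbar]]$, and the centralizer
of the elements $\widehat H_\xi$ there is $F^\g[[\hbar]]$. Let $\cL$ be
the center of $F^\g[[\hbar]]$. It contains
$\Phi(\ZA(U^\wedge_\hbar(\g)))$. Polynomials in elements of a quantum
algebra are always evaluated using $*$.

\begin{Lem}\label{hensel}
$\cL$ is a complete discrete valuation ring with uniformizer $\hbar$.
Its residue field is an algebraically closed subfield of $F$ containing
$L$.
\end{Lem}
\begin{proof}
The commutative algebra $\cL$ is the centralizer in $F[[\hbar]]$ of the
set $C=F^\g[[\hbar]]\cup\{\widehat H_\xi\mid\xi\in\g\}$. So it is closed
under limits, under division by $\hbar$ when possible, and under
inversion of series with nonzero constant term. This gives the first
claim.

Let $f\in F$ be algebraic over the residue field. Lift its minimal
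polynomial $P_0$ to $P\in\cL[T]$, written with coefficients on the left.
If $\widehat f\equiv f$ modulo $\hbar$ and $n\geqslant1$, then adding
$\hbar^ng$ to $\widehat f$ changes $P(\widehat f)$ by $\hbar^nP_0'(f)g$
modulo $\hbar^{n+1}$. As $P_0'(f)\neq0$, we can arrange
$P(\widehat f)=0$. If, for some $c\in C$, the series $[c,\widehat f]$ had
a nonzero leading term $\hbar^ng$, then $[c,P(\widehat f)]=0$ would have
the leading term $\hbar^nP_0'(f)g$. Hence $\widehat f\in\cL$. So the
residue field is algebraically closed. It contains $\mu^*(S(\g)^\g)$, and
therefore $L$.
\end{proof}

Let $\tf\subset\g$ be a Cartan subalgebra, $\tf_\Q$ the rational span of
the cocharacters, $W$ the Weyl group and $\rho$ the half-sum of the
positive roots. Identify $\tf$ with $\tf^*$ by a $W$-invariant symmetric
form $(\cdot,\cdot)$ that is rational and positive definite on $\tf_\Q$,
and identify $S(\g)^\g$ with $\K[\tf]^W$ by restriction. The
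Harish-Chandra isomorphism $\gamma$ maps $\K[\tf]^W[\hbar]$ onto the
center of $U_\hbar(\g)$. When $\hbar$ is specialized to a nonzero scalar,
$\gamma(p)$ acts by $p(y)$ on the Verma module $M(y)$ of highest weight
$y-\hbar\rho$. The completion of $\gamma$ is an identification.

The next lemma is essentially Kostant's theorem \cite{Ko2}, in the form
given by Bernstein and Gelfand \cite{BG}.

\begin{Lem}\label{kostant}
Let $V\subset\K[X]$ be a finite dimensional $G$-submodule. Let
$I\subset\K[\tf\times\tf][\hbar]$ be the ideal of the set
$$\Delta=\{(x,y,\hbar)\mid x=wy+\hbar\nu
\text{ for some }w\in W\text{ and some weight }\nu\text{ of }V\}.$$
Then $I$ is generated by its $W\times W$-invariant elements. If
$\sum_ip_i(x)q_i(y)\in I$, where $p_i,q_i\in\K[\tf]^W[\hbar]$, then
$\sum_i\Phi\gamma(p_i)*a*\Phi\gamma(q_i)=0$ for all $a\in V$.
\end{Lem}
\begin{proof}
By Chevalley's theorem, $\K[\tf\times\tf][\hbar]$ has a basis $\{e_j\}$
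of $|W|^2$ elements over the $W\times W$-invariants. On a free orbit the
$e_j$ span all functions, so they are linearly independent there. Free
orbits are dense in the $W\times W$-stable set $\Delta$. Thus the
coefficients of any element of $I$ in this basis lie in $I$.

Make $V\otimes U_\hbar(\g)$ a $U_\hbar(\g)$-bimodule by right
multiplication and the rule
$\xi(a\otimes b)=\hbar\,\xi_*a\otimes b+a\otimes\xi b$. Then
$a\otimes b\mapsto a*\Phi(b)$ is a map of bimodules, so it suffices to
show that $m=\sum_i\gamma(p_i)(a\otimes1)\gamma(q_i)$ is zero. Specialize
$\hbar$ to any nonzero scalar. For generic $y$, the module
$V\otimes M(y)$ is a direct sum of modules $M(y+\hbar\nu)$. Since
$\sum_ip_i(y+\hbar\nu)q_i(y)=0$, the map $M(y)\to V\otimes M(y)$ defined
by $m$ vanishes. The generic Verma modules have zero common annihilator,
whence $m=0$.
\end{proof}

\section{The proof of the main theorem}\label{S_proof}

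Theorem \ref{main} will be deduced from the following statement.

\begin{Thm}\label{section}
There is a $\K$-algebra homomorphism $s:L\to\cL$ such that $s(z)\equiv z$
modulo $\hbar$ for all $z\in L$, and
$s(L\cap\K[X])\subset\K[X][[\hbar]]$.
\end{Thm}

By Lemma \ref{hensel} and the Newton--Puiseux theorem
\cite[IV, \S2]{S}, every finite extension of the fraction field of $\cL$
is obtained by adjoining some $\epsilon=\hbar^{1/N}$, and its ring of
integers is $\cL[\epsilon]$. Since $\K[\tf]$ is finite over $\K[\tf]^W$,
for a suitable $N$ there is $\wl\in\tf\otimes\cL[\epsilon]$ with
$$p(\wl)=\Phi\gamma(p)\quad\text{for all }p\in\K[\tf]^W.$$
Its reduction $\lambda$ modulo $\epsilon$ satisfies $p(\lambda)=\mu^*(p)$.
So $L$ is the algebraic closure of the field generated by the coordinates
of $\lambda$.

We regard $\cL[\epsilon]$ as a commutative subalgebra of
$(F[[\epsilon]],*)$ and write $\ord$ for the order in $\epsilon$.
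Elements of $\K[[\epsilon]]$ are called {\it constant}. For $h\in\tf$ put
$D_h=\hbar^{-1}[(\wl,h),\cdot\,]$. These are commuting operators on
$F[[\epsilon]]$, and $D_h\equiv\{(\lambda,h),\cdot\}$ modulo $\epsilon$.

\begin{Prop}\label{ss}
For any $a\in\K[X]$ and $h\in\tf$ there is a nonzero polynomial
$P\in\K[T]$ with simple roots such that $P(D_h)a=0$. For $h\in\tf_\Q$ the
roots can be taken rational.
\end{Prop}
\begin{proof}
Include $a$ in a finite dimensional $G$-submodule $V$. Let
$\K[\tf\times\tf][\hbar]$ act on $F[[\epsilon]]$ so that the coordinates
of $x$ and of $y$ act by left and by right $*$-multiplication by the
coordinates of $\wl$. By Lemma \ref{kostant}, $I$ annihilates $a$.

Let $\Gamma\subset W$ be the subgroup of all $w$ such that $\wl-w\wl$ has
constant coordinates. Let $\bar h$ be the average of $h$ over $\Gamma$.
Then $(\wl,h-\bar h)$ is constant, so $D_h=D_{\bar h}$.

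We claim that for $w\notin\Gamma$ there is $h_w\in\tf$ such that
$\ell_{w,\nu}=(x-wy-\hbar\nu,h_w)$ acts injectively for all $\nu\in\tf$.
Put $\tf_w=(1-w^{-1})\tf$ and note that
$(\wl-w\wl,h')=(\wl,(1-w^{-1})h')$. Let $\epsilon^m$ be the lowest power
that occurs with a coefficient outside $\K$ in some $(\wl,h')$ with
$h'\in\tf_w$. Since $1-w^{-1}$ is invertible on $\tf_w$, we can choose
$h_w\in\tf_w$ so that the coefficient of $\epsilon^m$ in $(\wl-w\wl,h_w)$
is outside $\K$. Then $g=(\wl-w\wl-\hbar\nu,h_w)$ has order at most $m$,
and $\ell_{w,\nu}$ acts by
$$b\mapsto[(\wl,h_w),b]+b*g.$$
For $b\neq0$ the first summand has order greater than $\ord b+m$, because
$(\wl,h_w)$ is constant modulo $\epsilon^m$. The second has order at most
$\ord b+m$. This proves the claim.

Let $c$ run over the distinct numbers $(\nu,\bar h)$, where $\nu$ runs
over the weights of $V$. Consider the polynomial
$$\prod_c\bigl((x-y,\bar h)-\hbar c\bigr)\cdot
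\prod_{w\notin\Gamma}\prod_\nu\ell_{w,\nu}.$$
Its first part vanishes on the components of $\Delta$ with $w\in\Gamma$,
and its second part vanishes on the others. So it annihilates $a$. The
second part acts injectively, hence $\prod_c(D_h-c)a=0$.
\end{proof}

Now we construct $s$. Let $\Lambda$ be the set of all $\nu\in\tf_\Q$ for
which there is a nonzero $a_\nu\in F[[\epsilon]]$ with
$D_ha_\nu=(\nu,h)a_\nu$ for all $h$. By Proposition \ref{ss}, applied to
a basis of $\tf_\Q$, each element of $\K[X]$ is a sum of such
eigenvectors. Let $\af\subset\tf$ be the span of $\Lambda$. It is defined
over $\Q$, so $\tf=\af\oplus\af^\perp$. For $h\in\af^\perp$ the element
$(\wl,h)$ commutes with $\K[X]$. It is therefore constant, since its
first coefficient outside $\K$ would Poisson commute with $\K[X]$. Thus
$$\wl=\wt+\delta,\qquad \wt\in\af\otimes\cL[\epsilon],\quad
\delta\in\af^\perp[[\epsilon]].$$

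Let $t\in\af\otimes L$ be the reduction of $\wt$, and let
$b_\nu\in F^\times$ be the leading coefficient of $a_\nu$. The derivation
$b_\nu^{-1}\{\cdot,b_\nu\}$ sends $t$ to $\nu$. Since $\Lambda$ spans
$\af$, the coordinates of $t$ are algebraically independent. So they form
a transcendence basis of $L$. For $\nu\in\af$ let $\partial_\nu$ be the
derivation of $L$ with $\partial_\nu t=\nu$. Then
\begin{equation}\label{angle}
\partial_\nu z=b_\nu^{-1}\{z,b_\nu\}\qquad(z\in L,\ \nu\in\Lambda).
\end{equation}

Let $\sigma$ be either an element of $\operatorname{Gal}(F/\K(X))$ or a
substitution $\epsilon\mapsto\zeta\epsilon$ with $\zeta^N=1$. It acts on
$(F[[\epsilon]],*)$ by an automorphism preserving $\cL[\epsilon]$ and
fixing all $\Phi\gamma(p)$. Hence $\sigma\wl=w\wl$ for some $w\in W$.
This $w$ preserves $\af^\perp=\{h\mid(\lambda,h)\in\K\}$, so
\begin{equation}\label{galois}
w\af=\af,\qquad\sigma\wt=w\wt,\qquad\sigma t=wt.
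\end{equation}
For a substitution we have $\sigma t=t$, so $w$ is trivial on $\af$ and
$\sigma\wt=\wt$. Therefore $\wt\in\af\otimes\cL$. By Lemma \ref{hensel}
and Hensel's lemma, there is a unique $\K$-algebra homomorphism
$$s:L\to\cL\quad\text{with}\quad s(t)=\wt
\quad\text{and}\quad s(z)\equiv z\pmod\hbar.$$
By uniqueness and \eqref{galois}, $s$ commutes with
$\operatorname{Gal}(F/\K(X))$. So
\begin{equation}\label{rational}
s(L\cap\K(X))\subset\K(X)[[\hbar]].
\end{equation}

It remains to exclude poles. Fix a prime divisor $E\subset X$. In its
local ring $\cO_{X,E}$ choose a uniformizer $u$ and elements
$u_2,\ldots,u_{\dim X}$ whose residues form a transcendence basis of
$\K(E)$. The derivations $\partial/\partial u,\partial/\partial u_i$ form
a basis of vector fields over $\cO_{X,E}$. The completion of $\cO_{X,E}$
is $\K(E)[[u]]$, where we take the coefficient field containing $\K$ and
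the $u_i$. So $F$ embeds into the field of Puiseux series in $u$ over an
algebraic closure $k$ of $\K(E)$, and our derivations act termwise.

Let $v$ be the order in $u$, and put $\cO=F\cap k[[u]]$. This ring
contains $\cO_{X,E}$ and is stable under our derivations, so
$\cO[[\hbar]]$ is closed under $*$. Fix an embedding
$\chi:\Q/\Z\to\K^\times$. From now on
$\sigma\in\operatorname{Gal}(F/\K(X))$ is the automorphism
$u^q\mapsto\chi(q)u^q$. Thus
$$\cO=\{f\in F\mid\sigma f=f,\ v(f)\geqslant0\}.$$

\begin{Lem}\label{nopole}
Let $h\in\af$. If $(t,h)\in\cO$, then $(\wt,h)\in\cO[[\hbar]]$.
\end{Lem}
\begin{proof}
Write $(\wl,h)=(\wt,h)=\sum_if_i\hbar^i$, and suppose that
$f_0,\ldots,f_{n-1}\in\cO$, where $n\geqslant1$. The derivations
$\eta=\{f_0,\cdot\}$ and $\theta=\{f_n,\cdot\}$ commute by \eqref{comm},
because $f_0\in L$ and $f_n\in F^\g$. In the expansion
$D_h=\sum_i\hbar^i\eta_i$ we have $\eta_0=\eta$, and the operators
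$\eta_0,\ldots,\eta_{n-1},\eta_n-\theta$ preserve $\cO$.

Take $a\in\K[X]$ and $P$ as in Proposition \ref{ss}. The coefficients of
$\hbar^0$ and $\hbar^n$ in the equality $P(D_h)a=0$ give
$$P(\eta)\theta a=\theta P(\eta)a=0,\qquad P'(\eta)\theta a\in\cO.$$
Since $P$ and $P'$ are coprime, $\{f_n,a\}=\theta a\in\cO$. As $X$ is
symplectic, $\partial/\partial u$ is an $\cO_{X,E}$-linear combination of
the fields $\{\cdot,a\}$. So $\partial f_n/\partial u\in k[[u]]$, and
hence $f_n\in\cO$.
\end{proof}

\begin{Lem}\label{coord}
There is an orthonormal basis of $\af$ with the following property. Let
$t_1,\ldots,t_r$ be the coordinates of $t$ in this basis. Then for one of
the two choices
$$(z_1,\ldots,z_r)=(t_1,t_2,\ldots,t_r)\quad\text{or}\quad
(t_1^2,t_2,\ldots,t_r)$$
all $z_i$ lie in $\cO$ and all derivations $\partial/\partial z_i$ of $L$
preserve $L\cap\cO$.
\end{Lem}
\begin{proof}
If $v$ vanishes on $L^\times$, then for $z\in L$ the inequality
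$v(\sigma z-z)>0$ forces $\sigma z=z$. So $L\subset\cO$ and there is
nothing to prove. Otherwise $v(L^\times)=\Q$, because $L$ is
algebraically closed. Since $\{L,L\}=0$, we may multiply $b_\nu$ in
\eqref{angle} by an element of $L$ and assume $v(b_\nu)=0$. We claim that
for all $\nu\in\af$
\begin{equation}\label{est}
v(\partial_\nu z)\geqslant v(z)-1\quad(z\in L),\qquad
v(\partial_\nu z)\geqslant0\quad(z\in L\cap\cO).
\end{equation}
It is enough to consider $\nu\in\Lambda$ and use \eqref{angle}. The first
inequality holds because each term of the Poisson bivector contains
$\partial/\partial u$ at most once. For $z\in L\cap\cO$ we have
$\{z,\cdot\}=c\,\partial/\partial u+\sum_ic_i\,\partial/\partial u_i$
with $c,c_i\in\cO$. This derivation kills $L$, which contains an element
of order $1$, so $v(c)\geqslant1$. Therefore $\{z,\cdot\}$ does not
decrease $v$, and the second inequality follows.

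The functions $(t,h)=(\lambda,h)$, $h\in\af$, are integral over $\K[X]$,
so they have nonnegative order. By \eqref{galois}, $\sigma$ acts on the
space of these functions as an orthogonal transformation of finite order.
If it acts trivially, take $z_i=t_i$. The derivations
$\partial/\partial t_i$ commute with $\sigma$, and we are done by
\eqref{est}.

Otherwise let $y$ be an eigenvector of $\sigma$ in this space with
eigenvalue different from $1$. Then $v(y)\notin\Z$. Choosing $\nu$ with
$\partial_\nu y=1$, we get $0<v(y)<1$ from \eqref{est}. Suppose that $y'$
is another such eigenvector, not proportional to $y$. Take positive
integers $m,n$ with $mv(y)=nv(y')$. Then $z=y^m/(y')^n$ is an eigenvector
of $\sigma$ with $v(z)=0$, so $z\in\cO$. For $\nu$ with
$\partial_\nu y=1$ and $\partial_\nu y'=0$, the element
$\partial_\nu z=mz/y$ has negative order, contrary to \eqref{est}.

So the orthogonal transformation $\sigma$ fixes a hyperplane and is a
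reflection. Choose an orthonormal basis with $\sigma t_1=-t_1$ and
$\sigma t_i=t_i$ for $i>1$. Then $v(t_1)=1/2$. Take the second choice of
the $z_i$. The derivations
$\partial/\partial z_1=(2t_1)^{-1}\partial/\partial t_1$ and
$\partial/\partial z_i=\partial/\partial t_i$, $i>1$, commute with
$\sigma$. By \eqref{est}, they send $L\cap\cO$ to $\sigma$-fixed elements
of order at least $-1/2$. Such elements lie in $\cO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{section}]
By \eqref{rational} and the normality of $X$, it suffices to prove that
$s(L\cap\cO)\subset\cO[[\hbar]]$ for each $E$. Take $z_1,\ldots,z_r$ from
Lemma \ref{coord}. Whenever $z_i=t_i$, Lemma \ref{nopole} gives
$s(z_i)\in\cO[[\hbar]]$. If $z_1=t_1^2$, then
$$s(z_1)=(\wl,\wl)-(\delta,\delta)-\sum_{i>1}s(t_i)*s(t_i).$$
This also lies in $\cO[[\hbar]]$, because $\delta$ is constant and
$(\wl,\wl)\in\K[X][[\hbar]]$ is the image of a Casimir element. So,
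writing $s=\sum_n\hbar^ns_n$, we have
$s_n(\K[z_1,\ldots,z_r])\subset\cO$.

Each $s_n:L\to F$ is a differential operator. This follows by induction
from the identity
$$s_n(fg)-fs_n(g)=\sum_{i+j+l=n,\ j<n}B_l(s_i(f),s_j(g)),$$
whose right side is a differential operator in $g$ of order bounded
independently of $f$. As $z_1,\ldots,z_r$ is a transcendence basis of
$L$, we can write $s_n$ as a finite sum
$\sum_\alpha c_\alpha(\partial/\partial z)^\alpha$ with $c_\alpha\in F$.
Applying $s_n$ to the monomials $z^\alpha$ in order of increasing degree,
we get $c_\alpha\in\cO$. By Lemma \ref{coord},
$s_n(L\cap\cO)\subset\cO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{alg} and Theorem \ref{section}, $s$ maps $Z$ into
$\cL\cap\K[X][[\hbar]]$. This algebra lies in $Z_\hbar$, as $G$ is
connected. Extend $s$ to a $\K[[\hbar]]$-algebra homomorphism
$\iota:Z[[\hbar]]\to Z_\hbar$. It is the identity modulo $\hbar$, hence
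injective. If $f\in Z_\hbar$, then its constant term $f_0$ lies in $Z$,
and $\hbar^{-1}(f-s(f_0))\in Z_\hbar$. Iterating, we see that $\iota$ is
surjective. The homomorphism $\mu^*_\hbar=\iota^{-1}\Phi\varphi$ is
congruent to $\mu^*$, and assertion 1 is proved.

For $\varphi=\gamma$, the equalities $\Phi\gamma(p)=p(\wt+\delta)$ and
$s(t)=\wt$ give
\begin{equation}\label{shift}
\mu^*_\hbar(p)=p(t+\delta),\quad\text{whereas}\quad
\mu^*(p)=p(t+\delta|_{\epsilon=0})\qquad(p\in\K[\tf]^W).
\end{equation}
If $\mu^*$ is injective on $S(\g)^\g$, then $L$ has transcendence degree
$\dim\tf$. So $\af=\tf$ and $\delta=0$, which proves assertion 2.

We turn to assertion 3. Suppose that all derivations lift. The kernel of
$\mu^*$ in the polynomial algebra $S(\g)^\g$ is then stable under all
derivations, so it is zero and $\iota\mu^*=\Phi\gamma$. Any
identification has the form
$\varphi=\gamma\circ\exp(\sum_{i\geqslant1}\hbar^id_i)$ with derivations
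$d_i$. The lifting
$\iota'=\iota\circ\exp(\sum_{i\geqslant1}\hbar^i\widetilde d_i)$
satisfies $\iota'\mu^*=\Phi\varphi$. Conversely, let $\iota_1,\iota_2$ be
liftings with $\iota_1\mu^*=\Phi\gamma$ and
$\iota_2\mu^*=\Phi\gamma\exp(\hbar d)$. Then
$\iota_1^{-1}\iota_2\mu^*=\mu^*\exp(\hbar d)$, and the coefficient of
$\hbar$ in $\iota_1^{-1}\iota_2$ is the required derivation
$\widetilde d$.
\end{proof}

\section{Some special cases}\label{S_ex}

First we justify the claims of the Introduction about the arrow
$\mu^*_\hbar$. Let $G=\mathrm{SL}_n$, $n\geqslant2$, act on $X=T^*\K^n$
with the Moyal--Weyl product, which is the Fedosov product of the flat
connection. The quantum algebra is the completion of the algebra of
operators generated by $x_i$ and $\hbar\,\partial/\partial x_i$. Put
$\we=\hbar\sum_ix_i\,\partial/\partial x_i$, and let $e\in\K[X]$ be its
reduction. Then $Z=\K[X]^G=\K[e]$ and $Z_\hbar=\K[\we][[\hbar]]$. We let
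the $x_i$ span the standard module, of highest weight $\varpi$. The forms
of degree $j$ make up the simple module of highest weight $j\varpi$, and
$\we$ acts on them by $\hbar j$. Hence
$$\Phi\gamma(p)=p(\we\,\varpi+\hbar\rho),\qquad\mu^*(p)=p(e\varpi).$$

\begin{Ex}\label{sl2}
Let $n=2$, so that $\rho=\varpi$, and let $p$ be the generator of
$\K[\tf]^W$ with $p(c\varpi)=c^2$. Consider the identification given by
$\varphi(p)=\gamma(p)-\hbar^2$, the usual Casimir element. If
$\iota\mu^*=\Phi\varphi$, then $\iota(e)^2=\we^{\,2}+2\hbar\we$, so
$$\iota(e)=\we+\hbar-\tfrac12\hbar^2\we^{\,-1}+\cdots.$$
This is impossible, as the series has a pole along $e=0$. The series is
invariant, regular where $\mu^*(p)\neq0$, and integral over
$\Phi(\ZA(U^\wedge_\hbar(\g)))$. So it is also a counterexample to
\cite[Proposition 4.3]{L1}. For $\varphi=\gamma$ the lifting
$\iota(e)=\we+\hbar$ works, in agreement with assertion 2.
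\end{Ex}

\begin{Ex}\label{sl3}
Let $n=3$. The weights $\rho=(1,0,-1)$ and $\rho-3\varpi=(-1,1,0)$ are
$W$-conjugate. So the two homomorphisms $Z_\hbar\to\K[[\hbar]]$ given by
$\we\mapsto0$ and $\we\mapsto-3\hbar$ agree on
$\Phi(\ZA(U^\wedge_\hbar(\g)))$. Suppose that $\iota\mu^*=\Phi\varphi$
for some lifting $\iota$ and some identification $\varphi$. Since
$e^2,e^3\in\mu^*(S(\g)^\g)$, the two images $c_1,c_2$ of $\iota(e)$
satisfy $c_1^2=c_2^2$ and $c_1^3=c_2^3$. Thus $c_1=c_2$. But
$\iota(e)\in\we+\hbar Z_\hbar$ gives $c_1-c_2\equiv3\hbar$ modulo
$\hbar^2$. Therefore no choice of $\varphi$ and $\iota$ yields
$\mu^*_\hbar=\mu^*$.
\end{Ex}

Finally, suppose that $\K^\times$ acts on $X$, commuting with $G$. Suppose
that $*$ is $\K^\times$-invariant when $\hbar$ is given degree $m$, and
that all $\widehat H_\xi$ have degree $m$. Then our lifting is
$\K^\times$-equivariant. Indeed, the infinitesimal generator
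$\mathsf{eu}$ of the action extends to derivations of $L$ and of the
fraction field of $\cL[\epsilon]$. It kills
$\hbar^{-\deg p}\Phi\gamma(p)$ for homogeneous $p$. Hence it kills the
coordinates of $\wl/\hbar$, which are algebraic over these elements. So
$\mathsf{eu}(\wt)=m\wt$ and $\mathsf{eu}(t)=mt$. Thus $\mathsf{eu}$
commutes with $s$ on $\K[t]$, and therefore on $L$. This is the
equivariance needed in \cite[Section 5]{L1} for the applications to Weyl
algebras and to invariant differential operators.

\end{document}
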